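# The exact memory exponent for reconstruction on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit is broadcast down a noisy tree and must be recovered by passing messages from an alphabet of size $L$ back to the root. Evans, Kenyon, Peres and Schulman conjectured that no finite alphabet reaches the Kesten–Stigum threshold. Jain, Koehler, Liu and Mossel proved this for regular trees and rules that are constant on each level, with a gap between two unspecified powers of $L$. We prove the conjecture for arbitrary rules on every bounded-degree tree with branching number above one, and on supercritical Galton–Watson trees of finite variance. In all these cases the gap is $\Theta(L^{-2})$. On the $d$-ary tree we determine the leading constant up to a factor $1-1/d$.

## 1. The problem and the results

Let $T$ be an infinite, locally finite tree with root $\rho$, and let $|v|$ denote the depth of $v$. Fix $\theta\in(0,1)$. The spin $\sigma_\rho$ is uniform in $\{\pm1\}$. Each child independently copies its parent's spin with probability $(1+\theta)/2$ and flips it otherwise.

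An *$L$-scheme of depth $n$* assigns a message $Y_v\in\{1,\dots,L\}$ to each vertex of depth at most $n$. At depth $n$, the message is a randomized function of $\sigma_v$. At smaller depths, it is a randomized function of the children's messages. Vertices use independent randomness. Their rules may depend arbitrarily on $v,n,\theta$ and $T$. Put
$$X_v=\mathbb E[\sigma_v\mid Y_v],\qquad x_v=\mathbb EX_v^2 .$$
The best guess of $\sigma_\rho$ from $Y_\rho$ is correct with probability $(1+\mathbb E|X_\rho|)/2$, and $x_\rho\le \mathbb E|X_\rho|\le\sqrt{x_\rho}$.

Let $M_n$ be the supremum of $x_\rho$ over $L$-schemes of depth $n$. It is nonincreasing, since a vertex that knows its spin can simulate its children. We say that *$L$-reconstruction is possible* if $\lim M_n>0$. Let $\theta_L$ be the infimum of such $\theta$, with $\inf\emptyset=1$.

The branching number $\operatorname{br}(T)$ is the supremum of those $\lambda$ for which $\inf_\Pi\sum_{u\in\Pi}\lambda^{-|u|}>0$. Here $\Pi$ ranges over finite antichains meeting every infinite ray from $\rho$. With unrestricted messages, the threshold is the Kesten–Stigum bound $\operatorname{br}(T)\theta^2=1$ [2]. The cost of finite memory is therefore measured by
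$$\Lambda_L(T)=\operatorname{br}(T)\,\theta_L^2-1 .$$

### Previous results

Evans, Kenyon, Peres and Schulman [2] conjectured that bounded memory cannot attain this threshold; see also the formulation in [3]. Mossel [4] proved this on periodic trees for $L=2$ and a single symmetric rule.

The best result I know of is due to Jain, Koehler, Liu and Mossel [3]. For the $d$-ary tree, and for schemes using one rule per level, they prove
$$L^{-C_d}\le \tfrac12\big(\theta_L-d^{-1/2}\big)\le L^{-c_d}$$
for some $c_d,C_d>0$. Their theorem does not identify the exponent, and it covers neither vertex-dependent rules nor other trees. Quantized belief propagation near the threshold was also used for numerical bounds in [5].

### New results

**Theorem 1.**

(a) There are absolute constants $C,L_0$ such that $\Lambda_L(T)\le C/L^2$ whenever $L\ge L_0$ and $1<\operatorname{br}(T)<\infty$.

(b) If $\operatorname{br}(T)=\beta>1$ and every vertex has at most $\Delta$ children, then $\Lambda_L(T)\ge c/L^2$ for all $L\ge2$, where $c=c(\beta,\Delta)>0$.

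(c) The same lower bound holds, almost surely on survival, for a Galton–Watson tree whose offspring law has mean $\beta>1$ and finite variance. Here $c$ depends only on that law.

**Theorem 2.** Let $\kappa=\sqrt3\,\pi/2$. On the $d$-ary tree, $d\ge2$,
$$\Big(1-\frac1d\Big)\kappa\le\liminf_{L\to\infty}L^2\Lambda_L\le\limsup_{L\to\infty}L^2\Lambda_L\le\kappa .$$
The upper bound uses one rule per level, so both bounds also hold in the model of [3].

Some hypothesis on the degrees is necessary.

**Proposition 3.** There is a tree with $\operatorname{br}(T)=3$ and $\Lambda_2(T)=0$.

I do not determine whether $L^2\Lambda_L$ converges for fixed $d$, or where it lies in the interval of Theorem 2.

### Method

The starting point is the high-rate analysis of Villard, Bianchi, Moulines and Piantanida [1], which builds on [6, 7]. For hidden Markov chains, they restrict attention to a short window, expand the information lost by quantization to second order, and minimize it with a cube-root density of cells. We apply this idea to the messages on a tree. The constant $\kappa$ is the Gaussian quantization constant of Panter and Dite [8].

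From [3] we take the strategy of comparing $X_v$ with an independent sum, controlling fourth moments, and using the fact that a law with $L$ atoms is far from Gaussian.

The obstacle is that high-rate theory needs a smooth input law, whereas our inputs are atomic and are shaped by the scheme. Suppose each level loses a fraction $\delta$ of the information. Expanding $\log(1/\delta)$ full levels gives an almost Gaussian law, but costs $\delta\log(1/\delta)$.

The new step is to expand only one path, together with a portion of the tree of weight about $\delta^{1/3}$ at its end. This costs only $O(\delta)$, and the small portion supplies enough Gaussian smoothing. An induction against a flow makes the argument work for arbitrary rules and irregular trees.

## 2. Comparison with independent sums

Write $U\oplus V$ for a sum of independent copies of $U$ and $V$. Let $G$ be standard normal with density $\varphi$, and put $I=\int\varphi^{1/3}$. Then $\kappa=I^3/12$.

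For centered square-integrable variables we use the Wasserstein and Zolotarev distances
$$W_1(U,V)=\sup_{|f'|\le1}|\mathbb Ef(U)-\mathbb Ef(V)|,\qquad 
\zeta(U,V)=\sup_{|f''|\le1}|\mathbb Ef(U)-\mathbb Ef(V)| .$$
Neither increases when the same independent variable is added to both arguments. They are homogeneous of degrees 1 and 2. We need three standard facts.

**(Z1)** If $U$ is a conditional expectation of $V$ and $f(x)-x^2$ is concave, then $\mathbb Ef(V)-\mathbb Ef(U)\le \mathbb EV^2-\mathbb EU^2$. In particular, $\zeta(U,V)\le\frac12(\mathbb EV^2-\mathbb EU^2)$.

**(Z2)** $W_1\le3\sqrt\zeta$, and $|\mathbb Ee^{itU}-\mathbb Ee^{itV}|\le t^2\zeta(U,V)$.

**(Z3)** If centered variables $U_i$ have total variance $s$, and $\tau=\sum \mathbb E|U_i|^3$, then $\zeta(\bigoplus U_i,\sqrt s\,G)\le2\tau^{2/3}$.

The first is Jensen's inequality. For the others, put $f_h(x)=\mathbb Ef(x+hG)$.

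If $|f'|\le1$, then $|f-f_h|\le h$ and $|f_h''|\le1/h$. So $W_1\le 2h+\zeta/h$, and we take $h=\sqrt\zeta$. The Fourier bound follows by testing against shifted cosines.

If $|f''|\le1$, then $|f-f_h|\le h^2/2$ and $|f_h'''|\le1/h$. Lindeberg's replacement argument bounds the distance in (Z3) by $h^2+\tau/h$, and we take $h=\tau^{1/3}$.

**Lemma 4.** Consider two observations that are conditionally independent given a uniform sign. Let $A,B$ be their posterior means, with variances $s_1,s_2$, and suppose $|B|\le\theta$. Let $X$ be the posterior mean given both. Then:

1. $s_1+s_2-2s_1s_2\le \mathbb EX^2\le s_1+s_2-(1-\theta)s_1s_2$.
2. $\zeta(X,A\oplus B)\le2s_1s_2$.
3. $W_1(X,A\oplus B)\le2(s_1\sqrt{s_2}+s_2\sqrt{s_1})$.
4. $\mathbb EX^4\le \mathbb EA^4+\mathbb EB^4+102\,s_1s_2$.

*Proof.* From now on take $A,B$ independent with their marginal laws. Both are centered. Bayes' rule gives
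$$\mathbb Ef(X)=\mathbb E\Big[(1+AB)\,f\Big(\frac{A+B}{1+AB}\Big)\Big].$$
Using $\frac1{1+z}=1-z+\frac{z^2}{1+z}$, we get
$$\mathbb EX^2=s_1+s_2-2s_1s_2+\mathbb E\Big[A^2B^2\frac{(A+B)^2}{1+AB}\Big].$$
Since $|A+B|\le1+AB\le1+\theta$, part 1 follows.

Next, assume $f(0)=0$. Put $g(y)=f(y)-yf'(y)$ and $y_r=(A+B)/(1+rAB)$. The derivative of $(1+rAB)f(y_r)$ in $r$ is $AB\,g(y_r)$. Hence
$$\mathbb Ef(X)-\mathbb Ef(A+B)=\int_0^1\mathbb E[AB\,g(y_r)]\,dr. \tag{1}$$
If $|B|\le|A|$, then
$$|y_r-A|=|B|\frac{1-rA^2}{1+rAB}\le|B|,$$
and the symmetric statement holds if $|A|\le|B|$.

When $|f'|\le1$, this gives $|g(y_r)|\le2|y_r|\le2(|A|+|B|)$, and (1) yields part 3.

When $|f''|\le1$, we have $g(0)=0$ and $|g'(y)|\le|y|$. For $|B|\le|A|$ it follows that
$$|g(y_r)-g(A)-g(B)|\le|AB|+B^2\le2|AB| .$$
By symmetry the bound $2|AB|$ always holds. Since $\mathbb E[ABg(A)]=\mathbb E[ABg(B)]=0$, (1) yields part 2.

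For part 4, apply part 2 to $x^4$ on $[-2,2]$, extended so that $|f''|\le48$. Then use $\mathbb E(A+B)^4=\mathbb EA^4+\mathbb EB^4+6s_1s_2$. ∎

Now let $v$ have children $i=1,\dots,d$. Let $\hat X_v$ be the posterior mean of $\sigma_v$ given all their messages, and set $s_v=\theta^2\sum_i x_i$. The posterior mean given $Y_i$ alone is $\theta X_i$, and $X_v=\mathbb E[\hat X_v\mid Y_v]$.

Apply Lemma 4 while adding one child at a time. By parts 1 and 2, the $\zeta$-error of each step is at most $C_\theta=2/(1-\theta)$ times the variance lost in that step. Together with (Z1) and Jensen's inequality, this gives
$$x_v\le \mathbb E\hat X_v^2\le s_v,\qquad \mathbb E\hat X_v^2\ge s_v-s_v^2, \tag{2}$$
$$\mathbb EX_v^4\le \mathbb E\hat X_v^4\le\theta^4\Big(\sum_i\mathbb EX_i^4+51\sum_{i\ne j}x_ix_j\Big), \tag{3}$$
$$\zeta\Big(X_v,\bigoplus_i\theta X_i\Big)\le C_\theta(s_v-x_v),\qquad 
W_1\Big(\hat X_v,\bigoplus_i\theta X_i\Big)\le4d\,s_v^{3/2}. \tag{4}$$
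The last sum in (3) is over ordered pairs.

Let $O$ be a finite connected set of non-leaf vertices with top vertex $v$. Let $\partial O$ consist of the children of vertices of $O$ that are not themselves in $O$. We call $\partial O$ a *cut below $v$*.

Put $Z_u=\theta^{|u|}X_u$, possibly multiplied by one common constant, and $a_u=\mathbb EZ_u^2$. For a set $S$ write $Z_S=\bigoplus_{u\in S}Z_u$ and $a(S)=\sum_{u\in S}a_u$. We sum other vertex weights in the same way. Applying (2) and (4) at each vertex of $O$ shows that every cut $\Pi$ below $v$ satisfies
$$a_v\le a(\Pi),\qquad \zeta(Z_v,Z_\Pi)\le C_\theta\,\big(a(\Pi)-a_v\big). \tag{5}$$

For small $\delta>0$ we will always write
$$\ell=\log(1/\delta),\qquad w=\delta^{1/3}.$$

**Lemma 5 (smoothing).** Suppose $W=V\oplus\sqrt\tau\,G$, where $\tau\ge w/2$, and $\zeta(W,G)=O(\delta\ell)$. Then the density $p$ of $W$ satisfies $\|p-\varphi\|_\infty\to0$ as $\delta\to0$, uniformly over such $W$.

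*Proof.* Both characteristic functions are bounded in modulus by $e^{-wt^2/4}$. Fourier inversion and (Z2) give
$$2\pi\|p-\varphi\|_\infty\le O(\delta\ell)\int_{|t|\le\delta^{-1/4}}t^2\,dt+2\int_{|t|>\delta^{-1/4}}e^{-wt^2/4}\,dt .$$
Both terms tend to zero. ∎

## 3. The lower bound on general trees

Fix $K>1$. On a finite rooted tree, let $d_v$ be the number of children of $v$. Define weights by
$$\nu(\rho)=1,\qquad \nu(i)=\frac{K}{K+d_v-1}\,\nu(v)\quad\text{for each child $i$ of $v$.}$$
If $O$ is as above and exactly $N$ of its vertices have no child in $O$, then
$$\nu(\partial O)\le KN\,\nu(v). \tag{6}$$
For $O=\{v\}$ this follows from $d_v\le K+d_v-1$. Otherwise, at most $d_v-1$ children of $v$ lie outside $O$. Induction then bounds $\nu(\partial O)/\nu(v)$ by $K(d_v-1+KN)/(K+d_v-1)\le KN$.

**Proposition 6.** For $\theta_0<1$ and $K>1$ there is $c\in(0,1)$ with the following property. Let $L\ge2$, $\theta\le\theta_0$ and $\delta=c/L^2$. Consider any $L$-scheme on a finite tree whose leaves, at arbitrary depths, observe their spins. Then
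$$x_\rho\le\delta^{-6}\Big(\sum_{u\text{ leaf}}\big(\theta^{2|u|}\nu(u)^{-\delta}\big)^{1/(1-\delta)}\Big)^{1-\delta}. \tag{7}$$

*Proof.* Implied constants depend only on $\theta_0$ and $K$. Taking $c$ small makes $\delta$ as small as we need.

Put $\varepsilon=\delta^6$. Define positive weights $\mu$ and
$$b_u=\mu(u)^{1-\delta}\nu(u)^\delta$$
as follows. At a leaf, choose $\mu(u)$ so that $b_u=\theta^{2|u|}/\varepsilon$. At any other vertex, let $\mu$ be the sum of its values at the children. The right side of (7) is then $b_\rho$. Hölder's inequality gives
$$b(S)\le\mu(S)^{1-\delta}\nu(S)^\delta. \tag{8}$$

With $Z_u=\theta^{|u|}X_u$, we prove by induction from the leaves that
$$a_v\le b_v,\qquad \mathbb EZ_v^4\le51K^2b_v^2. \tag{9}$$
At a leaf, $Z_v^2\le\varepsilon b_v$, so (9) holds.

Let $v$ be a non-leaf, and assume (9) at all its strict descendants. Divide $\mu$, $\nu$ and $Z$ by $\mu(v)$, $\nu(v)$ and $\sqrt{b_v}$, respectively. We may thus assume $\mu(v)=\nu(v)=b_v=1$.

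**Step 1: the fourth moment.** If $d_v=1$, the child has $b_i=1$ and (3) gives the bound. If $d_v\ge2$, then $\sum_i b_i^2\le(K/(K+1))^{2\delta}$. Also $\sum_i b_i\le K^\delta$ by (6) and (8). So (3) gives
$$\mathbb EZ_v^4\le51\Big[(K^2-1)\Big(\frac K{K+1}\Big)^{2\delta}+K^{2\delta}\Big]\le51K^2 .$$
The last inequality holds because the bracket is convex in $\delta$ and equals $K^2$ at both $\delta=0$ and $\delta=1/2$.

It remains to prove $a_v\le1$. Suppose that $a_v>1$.

**Step 2: a fine cut.** Let $O$ consist of the non-leaf vertices at or below $v$ with $\mu>\varepsilon$, and let $\Pi=\partial O$. The vertices of $O$ with no child in $O$ form an antichain, so there are at most $1/\varepsilon$ of them. Thus $\nu(\Pi)\le K/\varepsilon$, and
$$1<a_v\le a(\Pi)\le b(\Pi)\le(K/\varepsilon)^\delta=1+O(\delta\ell).$$

Each $u\in\Pi$ is either a leaf or has $b_u\le\varepsilon^{1-\delta}\le2\varepsilon$. In both cases $\mathbb E|Z_u|^3=O(\sqrt\varepsilon\,b_u)$, using (9) in the second case. By (Z3),
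$$\zeta\big(Z_S,\sqrt{a(S)}\,G\big)=O(\delta^2)\qquad\text{for every }S\subseteq\Pi. \tag{10}$$
Combining this with (5) and (Z1) gives
$$\zeta(Z_v,G)=O(\delta\ell). \tag{11}$$

**Step 3: a cut along one path.** Take a maximal downward path $P$ from $v$ on which $\mu>w$. Let $y$ be its last vertex.

If $y$ is a leaf, apply (5) to the cut $\partial(P\setminus\{y\})$. Bound the contribution of its vertices other than $y$ by (6) and (8). This gives
$$a_v\le(1-w)^{1-\delta}K^\delta+\varepsilon=1-w+O(\delta)<1,$$
a contradiction.

So $y$ has children. Each has $\mu\le w$, and their total exceeds $w$. Choose a set $J$ of them with $\omega:=\mu(J)\in(w,2w]$.

Let $R=\partial P\setminus J$, and let $S$ consist of the vertices of $\Pi$ at or below $J$. Then $R\cup S$ is a cut below $v$, with $\mu(R)=1-\omega$ and $\mu(S)=\omega$. By (6), (8) and (9),
$$a(R)\le(1-\omega)^{1-\delta}K^\delta=1-\omega+O(\delta),$$
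$$a(S)\le\omega^{1-\delta}(K/\varepsilon)^\delta=\omega+O(w\delta\ell)=\omega+O(\delta).$$
Hence $1<a_v\le a(R)+a(S)\le1+O(\delta)$. In particular, $a(S)\ge\omega-O(\delta)\ge w/2$.

Set $W=Z_R\oplus\sqrt{a(S)}\,G$. By (5) and (10),
$$\zeta(Z_v,W)=O(\delta). \tag{12}$$

**Step 4: counting atoms.** By (11), (12) and Lemma 5, the density of $W$ is at most 1. Let $\mathcal C$ be the set of values of $Z_v$, so $|\mathcal C|\le L$. Then $\mathbb P(\operatorname{dist}(W,\mathcal C)\le t)\le2Lt$. Consequently,
$$\frac1{4L}\le \mathbb E\operatorname{dist}(W,\mathcal C)\le W_1(W,Z_v)=O(\sqrt\delta)=O(\sqrt c/L).$$
This is false for small $c$, which completes the induction. ∎

**Proof of Theorem 1(b).** Choose $K>1$ with $1+(\Delta-1)/K\le\sqrt\beta$, and let $\theta_0=\beta^{-1/4}$. Take $\delta$ from Proposition 6, and suppose
$$\beta\theta^2<\beta^{\delta/2}. \tag{13}$$
This implies $\theta\le\theta_0$.

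Let $\Pi$ be a finite antichain meeting every infinite ray. By König's lemma, for large $n$ every vertex of depth $n$ lies below $\Pi$. A scheme of depth $n$ then induces a scheme on the finite tree formed by $\Pi$ and its ancestors. Indeed, each $u\in\Pi$ can simulate its subtree from $\sigma_u$, and all other discarded branches send messages independent of the spins.

On this finite tree, $\nu(u)\ge\beta^{-|u|/2}$. Therefore
$$\lim_n M_n\le\delta^{-6}\Big(\sum_{u\in\Pi}\lambda^{-|u|}\Big)^{1-\delta},\qquad \lambda=(\theta^2\beta^{\delta/2})^{-1/(1-\delta)} .$$
Condition (13) says that $\lambda>\beta$, so the infimum over $\Pi$ is zero. It follows that
$$\Lambda_L\ge\beta^{\delta/2}-1\ge\frac{c\log\beta}{2L^2}.\qquad ∎$$

**Proof of Theorem 1(c).** Let $\xi$ have the offspring law. Choose $K>1$ with $1+\mathbb E[\xi(\xi-1)]/(\beta K)\le\sqrt\beta$. Take $\theta_0$ and $\delta$ as before, and put $r=\delta/(1-\delta)\le1$.

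Apply (7) to level $n$ and its ancestors. Computing $\nu$ from the degrees in the whole tree only increases the bound. The sum in (7) then has expectation
$$\Big(\theta^{2/(1-\delta)}\,\mathbb E\Big[\xi\Big(1+\frac{\xi-1}K\Big)^r\Big]\Big)^n\le\big(\theta^{2/(1-\delta)}\beta^{1+r/2}\big)^n,$$
by Jensen's inequality under the size-biased law.

Under (13) this decays exponentially, so $M_n\to0$ almost surely. The bound is increasing in $\theta$, so one null set serves for all $L$ and all such $\theta$. Finally, $\operatorname{br}(T)=\beta$ almost surely on survival [9]. ∎

## 4. The lower bound in Theorem 2

Fix $\gamma>0$ and put $\delta=\gamma/L^2$. Suppose that, for arbitrarily large $L$, $L$-reconstruction is possible at some $\theta$ with $\lambda:=d\theta^2\le1+\delta$. We must show that $\gamma\ge(1-1/d)\kappa$. Limits are taken along these $L$, and implied constants do not depend on $L$.

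**Step 1: choosing a scheme.** Let $M=\lim M_n>0$. With $z_i=\theta^2x_i$, Lemma 4 gives
$$x_\rho\le\sum_i z_i-(1-\theta)z_1z_2 .$$
The right side is increasing in each $z_i\in[0,1]$. Hence $M\le\lambda M-(1-\theta)\theta^4M^2$. Thus $\lambda>1$, $\theta^2\to1/d$, and $M=O(\delta)$.

Let $Q_n$ be the supremum of $\mathbb EX_\rho^4$ over schemes of depth $n$. By (3),
$$Q_n\le(\lambda^2/d)\,Q_{n-1}+51\lambda^2M_{n-1}^2,$$
so $\limsup_n Q_n=O(M^2)$.

Put $k=\lfloor\log_d(1/w)\rfloor$ and $m=\lceil6\log_d(1/\delta)\rceil$. Choose $n$ so large that $M_{n-m}\le(1+\delta^2)M$ and $Q_{n-m}=O(M^2)$. Choose a scheme of depth $n$ with $x_\rho\ge(1-\delta^2)M$.

With the normalization $Z_u=\theta^{|u|}X_u/\sqrt M$, we have
$$a_\rho\ge1-\delta^2,\qquad a_u\le(1+\delta^2)\theta^{2|u|}\quad(|u|\le m). \tag{14}$$

**Step 2: the two cuts.** Let $\Pi$ be level $m$. Then
$$a(\Pi)\le(1+\delta^2)\lambda^m=1+O(\delta\ell),\qquad \sum_{u\in\Pi}\mathbb E|Z_u|^3=O(d^m\theta^{3m})=O(\delta^3).$$
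So (10) holds for this $\Pi$, and $\zeta(Z_\rho,G)=O(\delta\ell)$.

For $|y|=k$, let $\Pi_y$ be the part of $\Pi$ below $y$. By (5), the $d^k$ nonnegative numbers $a(\Pi_y)-a_y$ sum to at most $a(\Pi)-a_\rho=O(\delta\ell)$. Choose $y$ for which this number is $O(w\delta\ell)=o(\delta)$. By (5), (10) and (Z1),
$$\zeta(Z_y,\sqrt{a_y}\,G)=o(\delta). \tag{15}$$

Let $P$ be the set of strict ancestors of $y$, and write $\partial P=R\cup\{y\}$ with $y\notin R$. Then
$$\sum_{u\in\partial P}\theta^{2|u|}=1+(\lambda-1)\sum_{j<k}\theta^{2j}\le1+\frac\delta{1-\theta^2}.$$
With (14), this gives
$$a(\partial P)-a_\rho\le\Big(\frac d{d-1}+o(1)\Big)\delta. \tag{16}$$
It also gives $a_y\ge a_\rho-a(R)\ge\theta^{2k}-O(\delta)\ge w/2$.

Set $W=Z_R\oplus\sqrt{a_y}\,G$. By (5), (15) and (16), $\zeta(W,Z_\rho)=O(\delta)$. Lemma 5 now shows that the density of $W$ tends uniformly to $\varphi$.

**Step 3: an upper bound on the distortion of $W$.** Let $\mathcal C$ be the set of at most $L$ values of $Z_\rho$. Fix $H>0$ and put
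$$f(x)=\min\{\operatorname{dist}(x,\mathcal C),\,H/L\}^2 .$$
Then $\mathbb Ef(Z_\rho)=0$, and $f$ is $(2H/L)$-Lipschitz. The function $f(x)-x^2$ is concave, being a minimum of concave functions. The last two properties also hold for every translate of $f$.

Expand the vertices $u\in P$ in order, starting at the root. Each expansion consists of two replacements within an independent sum.

- Replace $X_u$ by $\hat X_u$. By (Z1) and (2), the expectation of $f$ rises by at most $\sum_i a_i-a_u$, where $i$ ranges over the children of $u$.
- Replace $\hat X_u$ by $\bigoplus_i\theta X_i$. By the second bound in (4), the expectation changes by $O(L^{-1}\theta^{|u|}M^{-1/2}M^{3/2})=O(\theta^{|u|}\delta/L)$.

The first costs sum to $a(\partial P)-a_\rho$, and the second to $o(\delta)$. Finally, replace $Z_y$ by $\sqrt{a_y}\,G$. By (15) and (Z2), this costs $o(\sqrt\delta/L)=o(\delta)$. Hence (16) gives
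$$\limsup L^2\,\mathbb Ef(W)\le\frac{\gamma d}{d-1}. \tag{17}$$

**Step 4: the high-rate lower bound.** Fix $A>0$. Put $r(x)=I/(2L\varphi(x)^{1/3})$, and take $H=I/(2\varphi(A)^{1/3})$. For $|x|\le A$ we have $r(x)\le H/L$, and so
$$f(x)\ge r(x)^2-\sum_{z\in\mathcal C}\big(r(x)^2-(x-z)^2\big)_+ .$$

Integrate against $\varphi$ over $[-A,A]$. The term indexed by $z$ is supported where $|x-z|\le H/L$. On that set, $\varphi$ and $r$ are constant up to a factor $1+o(1)$, uniformly in $z$. Its integral is therefore at most
$$(1+o(1))\,\tfrac43\,\varphi r^3=(1+o(1))\frac{I^3}{6L^3}.$$
There are at most $L$ such terms. Since $f\ge0$ and the density of $W$ tends uniformly to $\varphi$,
$$\liminf L^2\,\mathbb Ef(W)\ge\frac{I^2}4\int_{-A}^A\varphi^{1/3}-\frac{I^3}6 .$$
Compare with (17) and let $A\to\infty$. We obtain $\gamma d/(d-1)\ge I^3/12=\kappa$. ∎

## 5. The upper bounds

Let $D_L(V)$ be the least mean-square error in approximating $V$ by a function of $V$ with at most $L$ values. We need a form of the classical companding bound that applies to atomic laws.

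**Lemma 7.** There is an absolute constant $C_1$ such that $D_L(V)\le C_1/L^2$ whenever $L\ge4$ and $\mathbb EV^4\le102$. If moreover $V_L\to G$ in law and $\mathbb EV_L^4\le102$, then $\limsup L^2D_L(V_L)\le\kappa$.

*Proof.* Given $A\ge1$ and an integer $N\ge1$, divide $[A,\infty)$ into $N$ cells with left endpoints $AN/j$, $1\le j\le N$. Rounding $y$ down to its left endpoint makes an error of at most $2y^2/(AN)$. Treat $(-\infty,-A]$ symmetrically. These $2N$ cells contribute at most $408/(AN)^2$ to the mean-square error.

For the first claim, take $A=1$ and $N=\lfloor L/4\rfloor$, and divide $(-1,1)$ into $2N$ equal cells.

For the second, fix $A$ and $\eta\in(0,1/2)$, and take $N=\lfloor\eta L\rfloor$. On $[-A,A]$ use the coordinate $\Gamma(y)=\int_{-A}^y\varphi^{1/3}$. Partition its range by a grid of mesh $h=I/(L-2N-1)$ with a uniformly random offset. This uses at most $L-2N$ cells. Round $\Gamma(y)$ to the midpoint of its grid cell, clip to the range of $\Gamma$, and apply $\Gamma^{-1}$.

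For each $|y|<A$, the squared error averaged over the offset is at most $(1+o(1))h^2\varphi(y)^{-2/3}/12$, uniformly in $y$. Weak convergence gives
$$\mathbb E\big[\varphi(V_L)^{-2/3}\mathbf 1_{|V_L|<A}\big]\to\int_{-A}^A\varphi^{1/3}\le I .$$
Some offset does at least as well as the average, so
$$\limsup L^2D_L(V_L)\le\frac\kappa{(1-2\eta)^2}+\frac{408}{(A\eta)^2}.$$
Let $A\to\infty$, and then let $\eta\to0$. ∎

Our schemes use two operations.

*Quantizing.* Vertex $v$ sends the cell of an optimal quantizer of $V=\hat X_v/\sqrt{s_v}$. Conditional expectation minimizes squared error, so (2) gives
$$x_v\ge s_v\big(1-s_v-D_L(V)\big). \tag{18}$$

*Damping.* Vertex $v$ keeps its message with probability $t$. Otherwise it sends an independent sample from that message's marginal law. This leaves the marginal law unchanged and multiplies the posterior mean by $t$. So it can lower $x_v$ to any smaller positive value while preserving $\mathbb EX_v^4/x_v^2$.

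Call a message *good* if $\mathbb EX_v^4\le102\,x_v^2$. If all children of $v$ send good messages and $q_i=x_i/\sum_jx_j$, then (3) gives
$$\mathbb E\hat X_v^4\le51s_v^2\Big(1+\sum_iq_i^2\Big). \tag{19}$$

**Proof of Theorem 1(a).** Put $\eta=(C_1+2)/L^2$, and take $L$ large enough that $4\eta\le1/2$. Suppose $\operatorname{br}(T)\theta^2>1+8\eta$. Then $\alpha:=\theta^2(1-4\eta)>1/\operatorname{br}(T)$.

By the max-flow min-cut theorem on trees [9], there is a nonzero flow $\mu$ with $0\le\mu(v)\le\alpha^{|v|}$. Here a flow satisfies $\mu(v)=\sum_i\mu(i)$, summed over the children of $v$. Ignore all vertices with zero flow. For every depth $n$, we construct good messages with
$$x_v=L^{-2}\mu(v)\,\alpha^{-|v|}\le L^{-2}.$$

At depth $n$, damp the spin. At an internal vertex, the target value is $(1-4\eta)s_v$, so $s_v\le2/L^2$. There are two cases.

- If some $q_i>1-4\eta$, forward the message of child $i$. It remains good, and $x_v=q_is_v$ exceeds the target.
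- Otherwise $\sum q_i^2\le1-4\eta$, and we quantize. By (18), (19) and Lemma 7, $x_v\ge(1-\eta)s_v$. Also $\mathbb EX_v^4\le102(1-2\eta)s_v^2\le102x_v^2$, so the message is good.

In either case, damp to the target. At the root, $x_\rho=\mu(\rho)/L^2>0$ for every $n$. Hence $\Lambda_L\le8\eta$. If no $\theta<1$ satisfies our supposition, the same bound follows from $\theta_L\le1$. ∎

**Proof of the upper bound in Theorem 2.** Fix $\gamma>\kappa$. Let $\lambda=d\theta^2=1+\gamma/L^2$ and $x=L^{-3}$, with $L$ large. We construct good messages with $x_v=x$, level by level, starting with damped spins at the leaves.

At an internal vertex, $s_v=\lambda x$. By (19), $\mathbb E\hat X_v^4\le77\lambda^2x^2\le102x^2$. So any message with $x_v\ge x$ is good and can be damped to the target. It suffices to find such a message.

Let $k$ be the largest integer with $2^{d^k}\le L$. Then $k\to\infty$ and $k=O(\log\log L)$.

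At height $j\le k$ above the leaves, send the whole tuple of incoming messages. This needs $2^{d^j}\le L$ symbols, and (2) gives $x_v\ge\lambda x(1-\lambda x)\ge x$.

At a greater height, apply (5) to the unquantized message $\hat X_v$ and the descendants $k$ levels below $v$. This is allowed because (5) does not involve the alphabet size. Using also (2), (Z1) and (Z3), we get
$$\zeta\big(\hat X_v/\sqrt{\lambda x},\,G\big)=O(k/L^2)+O(d^{-k/3})=o(1),$$
uniformly in the height. Lemma 7 applies to every sequence of such variables, so its bound is also uniform. Quantizing therefore gives
$$x_v\ge\lambda x\Big(1-\lambda x-\frac{\kappa+o(1)}{L^2}\Big)\ge x$$
for large $L$, at every height. Thus $\lim M_n\ge x$, and $\Lambda_L\le\gamma/L^2$. All vertices on a level use the same rule. ∎

## 6. Proof of Proposition 3

For $j\ge0$, give each vertex at depth $j^2$ exactly $3^{2j+1}$ children. Give all other vertices one child. Level $n$ has $3^{n+O(\sqrt n)}$ vertices. Level cuts show that $\operatorname{br}(T)\le3$, and the equally splitting flow shows that $\operatorname{br}(T)\ge3$.

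Fix $\theta$ with $3\theta^2>1$. Choose $j_0$ such that $\exp(-(3\theta^2)^{2j+1}/8)\le1/4$ for all $j\ge j_0$, and let $n>j_0^2$. Vertices at depth $n$ send their spins. Vertices at depth $j^2<n$ with $j\ge j_0$ send the majority of their incoming signs. Every other vertex forwards the message of its first child.

We claim that each majority message has correlation at least $1/2$ with its sender's spin. Argue upward from depth $n$. At a vertex $v$ of depth $j^2$, the incoming signs are conditionally independent given $\sigma_v$. They are outputs of symmetric channels with correlation at least $\theta^{2j+1}/2$. By Hoeffding's inequality, their majority is wrong with probability at most
$$\exp\big(-3^{2j+1}\theta^{4j+2}/8\big)\le1/4 .$$
This proves the claim.

The root's message therefore has correlation at least $\theta^{j_0^2}/2$ with $\sigma_\rho$, for every such $n$. So $\theta_2\le3^{-1/2}$. The reverse inequality holds even with unrestricted messages [2]. ∎
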